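\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{graphicx}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ovrt}{\ominus}
\newcommand{\ohrz}{\mathbin{\rotatebox[origin=c]{90}{$\ovrt$}}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\para}[1]{\paragraph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof That Two-Dimensional Straight-Line Programs\\ Cannot Be Balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the cost of reducing the depth of a straight-line program (SLP) that derives a two-dimensional string of size $N\times N$. In one dimension, logarithmic depth costs only a constant factor in size [Ganardi, Jeż, Lohrey, JACM 2021]. In two dimensions, it can cost a factor of $\Omega(N/\log^3 N)$ [Boneh, Gabory, Gawrychowski, Górkiewicz, CPM 2026]. The known proof of this lower bound builds a spiral out of gadgets of varying lengths and analyses its nested layers.

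We give a short, self-contained proof of the same bound. Our string is symmetric, and is blank except for two bands parallel to the main diagonal. When we descend towards a fixed position in the derivation tree of any small SLP for this string, the bottom-right corner of the current rectangle must stay close to the diagonal. The corner moves along one axis at a time, so the descent takes many steps.
\end{abstract}

\section{Introduction}

A straight-line program (SLP) compresses a string by describing it with a context-free grammar that derives nothing else. Its depth matters as well as its size, since the simplest way to read one character is to walk down the derivation tree. For a one-dimensional string of length $N$, Rytter~\cite{Rytter} and Charikar et al.~\cite{Charikar} obtained depth $\Oh(\log N)$ with a logarithmic overhead in size. Ganardi, Jeż, and Lohrey~\cite{GJL} later reduced the overhead to a constant.

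A 2D SLP derives a rectangular array of characters, and each of its concatenations is either horizontal or vertical. Such grammars can behave very differently from their one-dimensional counterparts, as Berman et al.~\cite{Berman} demonstrated for pattern matching. They still admit efficient random access~\cite{Carfagna,DeKempa,BGGG}, but Boneh, Gabory, Gawrychowski, and Górkiewicz~\cite{BGGG} proved that they cannot be balanced cheaply. For an $N\times N$ string, a blowup of $\Oh(N)$ always suffices to reach logarithmic depth, and a blowup of $\Omega(N/\log^3N)$ is sometimes necessary. This lower bound is the subject of the present paper. We know of no proof of it other than theirs.

\para{The spiral.}
The proof in \cite[Section 4]{BGGG} starts from a table of all binary words of a given length. Shifted copies of the table form a gadget that has a small 2D SLP, although its middle rows have no small 1D SLP. (Its authors describe it as a strengthening of a gadget from~\cite{Berman}.) The gadget is stacked in two staggered columns and padded to form a bar. Bars of $\Theta(\log N)$ different lengths are then derived by one shared grammar, rotated, and wound into a spiral. Finally, a separate argument shows that a single production cannot cut through several layers of the spiral.

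\para{Two bands.}
We replace the spiral with two straight bands. We first stretch the table so that each word fills a square tile. Shifted copies of the table then run parallel to the main diagonal, and we simply continue them across the whole string and add their mirror image. This has two benefits. First, a band is made of identical pieces, so there are no bars, no staggering, and no family of lengths to derive. Second, the analysis of layers becomes a single inequality: the bottom-right corner $(a,b)$ of every rectangle on a certain root-to-leaf path satisfies $|a-b|<2\Delta$, where $\Delta$ is the width of a band.

We keep several ideas from~\cite{BGGG}: the table and its shifting by repeated doubling, the fact that the margins of a nonterminal are compressible, and the descent towards a fixed position. Counting words by the production that splits them is also used there, and is a variant of the ``$mk$ lemma'' of~\cite{Charikar}. Our contribution is the layout and the argument about the corner. No result of these papers is assumed below.

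\section{Preliminaries}

\para{Integer intervals.}
We write $[i\dd j]$ for the set of integers from $i$ to $j$, with a round bracket excluding an endpoint, and $[j]$ for $[1\dd j]$. Logarithms are in base $2$.

\para{2D strings.}
A 2D string is a matrix over $\Sigma=\{0,1,\$\}$, which is also the alphabet used in~\cite{BGGG}. Position $(a,b)$ lies in row $a$ from the top and column $b$ from the left, and $S[a][b\dd b']$ is the part of row $a$ in columns $b,\dots,b'$. The string $A\ohrz B$ has $A$ to the left of $B$, and requires equal heights. The string $A\ovrt B$ has $A$ above $B$, and requires equal widths. The transpose of $A$ is $A\tr$.

\para{2D SLP.}
A 2D SLP is an acyclic grammar in which every nonterminal $X$ has exactly one production, of the form $X\to\sigma$ with $\sigma\in\Sigma$, or $X\to Y\ohrz Y'$, or $X\to Y\ovrt Y'$, with matching dimensions. Each nonterminal derives one 2D string, its \emph{expansion}, and the SLP derives the expansion of its starting nonterminal. Its size is proportional to its number of nonterminals, and its \emph{depth} is that of its derivation tree. Every node of this tree spans a rectangle of the derived string, whose content is the expansion of the node's label. Exchanging $\ohrz$ and $\ovrt$ in all productions transposes every expansion.

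\section{Lower Bound for Balancing Two-Dimensional SLPs}

This section is devoted to the following result. As in the original, the string and the hidden constant depend on $c$.

\begin{theorem}[{\cite[Theorem 4.1]{BGGG}}]\label{thm:main}
Fix an integer $c\ge1$. For infinitely many $N$, some string $S\in\Sigma^{N\times N}$ has a 2D SLP with $g=\Oh(\log N)$ nonterminals, while every 2D SLP for $S$ of depth less than $c\log N$ has $\Omega(g\cdot N/\log^3N)$ nonterminals.
\end{theorem}

The construction has two integer parameters, $n\ge1$ and $k\ge3$. We put
\[
\ell=n+1,\qquad m=2^n,\qquad \Delta=m\ell,\qquad N=k\Delta .
\]
A \emph{codeword} is a binary word of length $n$ followed by $\$$. Let $u_1,\dots,u_m$ be the codewords in lexicographic order. A \emph{tile} is an $\ell\times\ell$ string. The tile $t_s$ has all its rows equal to $u_s$, and the \emph{blank} tile consists of $0$'s.

\begin{definition}[See Figure~\ref{fig:bands}]
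The $N\times N$ string $S$ is the following $km\times km$ array of tiles. For all $q\in(2m\dd km]$ and $s\in[m]$, the tile at $(q-2m+s,\,q)$ is $t_s$, and the tile at $(q,\,q-2m+s)$ is $t_s\tr$. All other tiles are blank.
\end{definition}

In words, each tile column $q>2m$ begins with $q-2m$ blank tiles, followed by $t_1,\dots,t_m$. These stacks form a band above the diagonal, and the band is mirrored so that $S=S\tr$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=-0.9cm]
\begin{scope}
\fill[black!25] (2,0)--(6,4)--(6,5)--(2,1)--cycle;
\fill[black!25] (0,2)--(4,6)--(5,6)--(1,2)--cycle;
\draw (0,0) rectangle (6,6);
\foreach \i/\j in {2/3,3/4,4/5,5/6}{
  \draw (\i,0)--(\i,\j);
  \draw (0,\i)--(\j,\i);
}
\draw[very thick] (4,2) rectangle (5,4);
\node at (4.5,3) {$A_n$};
\node at (1,1) {$S_2$};
\foreach \i in {2,3,4,5}{\node at (\i+0.5,-0.35) {$U_{\i}$};}
\end{scope}
\begin{scope}[xshift=7.2cm]
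\fill[black!25] (2,0)--(6,4)--(6,5)--(2,1)--cycle;
\fill[black!25] (0,2)--(4,6)--(5,6)--(1,2)--cycle;
\draw (0,0) rectangle (6,6);
\draw[dashed] (0,0)--(6,6);
\draw[thick] (1.2,0.6) rectangle (5.4,2.6);
\draw[line width=2.5pt] (2.6,2.6)--(4.6,2.6);
\fill (2,2) circle (2pt);
\node[above right,inner sep=1pt] at (2,2) {\scriptsize$(2\Delta,2\Delta)$};
\fill (5.4,2.6) circle (2pt);
\node[below] at (5.4,2.6) {\scriptsize$(a,b)$};
\end{scope}
\end{tikzpicture}
\caption{The string $S$ for $k=6$, with its two bands in gray. Left: the pieces used in Lemma~\ref{lem:small}, where each $U_i$ is a vertical strip ending just above the diagonal. Right: if a rectangle contains $(2\Delta,2\Delta)$ and its corner $(a,b)$ is far to the right of the diagonal, then its bottom row crosses the whole upper band.}
\label{fig:bands}
\end{figure}

We first check that $S$ has a small grammar.

\begin{lemma}\label{lem:small}
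Some 2D SLP with $\Oh(n+k)$ nonterminals derives $S$.
\end{lemma}

\begin{proof}
Let $C_i^\sigma$ be a column of $2^i\ell$ copies of the letter $\sigma$, and let $Z_i$ be a $2^i\times2^i$ array of blank tiles. For $i=0$ these take $\Oh(n)$ nonterminals, and each further $i\le n+1$ takes $\Oh(1)$ more by doubling. For $i\in[0\dd n)$, define
\begin{align*}
B_0&=C_0^{\$}, & B_{i+1}&=(C_i^0\ohrz B_i)\ovrt(C_i^1\ohrz B_i),\\
A_0&=Z_0\ovrt B_n, & A_{i+1}&=(A_i\ovrt Z_i)\ohrz(Z_i\ovrt A_i).
\end{align*}
By induction, the rows of $B_i$ list the words of $\{0,1\}^i\$$ in order, each $\ell$ times, so $B_n=t_1\ovrt\cdots\ovrt t_m$. Again by induction, $A_i$ has $2^i$ tile columns, and the $j$-th of them consists of $j$ blank tiles, then $B_n$, then $2^i-j$ blank tiles.

Let $S_i$ be the top-left $i\Delta\times i\Delta$ square of $S$, and let $U_i$ be the $i\Delta\times\Delta$ strip immediately to its right. For $i\ge2$, the $j$-th tile column of $U_i$ has $(i-2)m+j$ blank tiles, then $B_n$, then $m-j$ blank tiles. Thus $U_i$ is $A_n$ placed below $i-2$ copies of $Z_n$. A non-blank tile at $(p,q)$ has $\max(p,q)>2m$ and $|p-q|\ge m$, so $S_2$ and all the $\Delta\times\Delta$ diagonal blocks of $S$ are blank. As $S$ is symmetric, we get
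\begin{align*}
U_2&=A_n, & U_{i+1}&=Z_n\ovrt U_i,\\
S_2&=Z_{n+1}, & S_{i+1}&=(S_i\ohrz U_i)\ovrt(U_i\tr\ohrz Z_n).
\end{align*}
We obtain all the $U_i\tr$ from one transposed copy of the grammar for the $U_i$. Reaching $S_k=S$ takes $\Oh(n+k)$ equations, each costing $\Oh(1)$ nonterminals.
\end{proof}

The next two lemmas show that a row crossing the upper band cannot be the bottom row of a nonterminal in a small grammar.

\begin{lemma}\label{lem:row}
If $\Delta<a\le N-2\Delta$, then every codeword occurs in $S[a][a\dd a+2\Delta]$.
\end{lemma}

\begin{proof}
Row $a$ lies in the tile row $p$ with $(p-1)\ell<a\le p\ell$, and $p>m$. Given $s\in[m]$, let $q=p+2m-s>2m$. Tile column $q$ occupies the columns $((q-1)\ell\dd q\ell]$, where
\[
a\le p\ell\le(q-1)\ell\qquad\text{and}\qquad q\ell\le(p-1)\ell+2\Delta<a+2\Delta\le N .
\]
Hence the tile at $(p,q)$ exists and equals $t_s$, and it puts $u_s$ inside $S[a][a\dd a+2\Delta]$.
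\end{proof}

\begin{lemma}\label{lem:margin}
If all codewords occur in the bottom row, or all occur in the last column, of the expansion of some nonterminal of a 2D SLP, then this SLP has at least $m$ nonterminals.
\end{lemma}

\begin{proof}
By transposition, it suffices to treat the bottom row. For a codeword $u$, let $X_u$ be a nonterminal of smallest area whose bottom row contains $u$. Its production is not a letter, since $\ell\ge2$. It is not $Y\ovrt Y'$ either, since $Y'$ would be smaller and have the same bottom row. So $X_u\to Y\ohrz Y'$, and by minimality $u$ starts in the bottom row of $Y$ and ends in that of $Y'$. The only $\$$ of $u$ is its last letter, so $u$ is the word of length $\ell$ that ends at the first $\$$ in the bottom row of $Y'$. Thus $X_u$ determines $u$, and the $m$ nonterminals $X_u$ are distinct.
\end{proof}

We can now bound the depth.

\begin{lemma}\label{lem:depth}
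Every 2D SLP for $S$ with fewer than $m$ nonterminals has depth at least $(k-2)/2$.
\end{lemma}

\begin{proof}
Follow the path in the derivation tree from the root to position $(2\Delta,2\Delta)$, and let $(a,b)$ be the bottom-right corner of the current rectangle. We claim that throughout the descent
\[
|a-b|<2\Delta .
\]
The rectangle contains $(2\Delta,2\Delta)$, so $a\ge2\Delta$, and its first column has index at most $2\Delta\le a$. If $b\ge a+2\Delta$, then its bottom row contains $S[a][a\dd a+2\Delta]$. By Lemma~\ref{lem:row} this row contains every codeword, contradicting Lemma~\ref{lem:margin}. Since $S=S\tr$, the same argument for the last column excludes $a\ge b+2\Delta$.

Passing to a child preserves $a$ if the production is horizontal, and preserves $b$ if it is vertical. By the claim, the other coordinate changes by less than $4\Delta$. The sum $a+b$ drops from $2k\Delta$ to $4\Delta$ along the path, so there are at least $(2k-4)/4$ steps.
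\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=4cn+2$. For all sufficiently large $n$ we have $k\ell\le2^n$, so $N=k\ell\,2^n$ satisfies $n\le\log N\le2n$. Lemma~\ref{lem:small} gives a 2D SLP for $S$ with $g=\Oh(c\log N)$ nonterminals. Now consider any 2D SLP for $S$ of depth less than $c\log N\le 2cn=(k-2)/2$. By Lemma~\ref{lem:depth}, its number of nonterminals is at least
\[
m=\frac{N}{(4cn+2)(n+1)}\ge\frac{N}{12c\log^2N}=\Omega\left(g\cdot\frac{N}{c^2\log^3N}\right).\qedhere
\]
\end{proof}

\end{document}
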